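# Kleitman's theorem over polar spaces: the diameter problem on quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleitman's theorem gives the largest subsets of the Boolean cube with a given diameter. We study this problem in the dual polar graphs, which are distance-regular $q$-analogues of the cube. For rank $n$ and diameter $d$, earlier work gives the answer for $d=O(\sqrt n)$ and, in most types, for $d=n-1$.

We solve the problem on every finite quadric, for all $n$, $d$ and $q$, and classify the extremal families. The optimum is the larger of a ball-type and a pencil-type construction. The change occurs at $n=5d/4+O(1)$ and has no counterpart in the cube or in the subspace lattice. For all classical polar spaces, including the symplectic and Hermitian ones, we also prove that balls and double balls are the only extremal families when $n\ge 2d+9$, together with a stability bound.

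## 1. Introduction

An isodiametric problem asks how large a set of given diameter can be. In the Boolean cube the answer is a ball, or a union of two balls with adjacent centers.

**Theorem 1.1 (Kleitman [11]).** *Let $n>d$. A family of subsets of an $n$-set whose pairwise symmetric differences have size at most $d$ has at most $\sum_{k\le t}\binom nk$ members if $d=2t$, and at most $\sum_{k\le t}\binom nk+\binom{n-1}t$ members if $d=2t+1$.*

The cube has two standard $q$-analogues. One is the lattice of subspaces of $\mathbb F_q^n$, with the metric $\Delta(S,T)=\dim(S+T)-\dim(S\cap T)$. Completing work of Liao, Liu and Yan, Lv and Xu [13] proved that Theorem 1.1 holds there with Gaussian coefficients. The other is the dual polar graph, which retains the vertex-transitivity of the cube.

Let $\mathcal P$ be a finite classical polar space of rank $n$ over $\mathbb F_q$. We call its totally singular or totally isotropic subspaces *singular*, and those of dimension $n$ *generators*. The distance in the dual polar graph on the generators is
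$$\partial(X,Y)=n-\dim(X\cap Y).$$
Each singular $(n-1)$-space lies in $q^e+1$ generators. Here $e=0,1,2$ for the hyperbolic, parabolic and elliptic quadrics $Q^+(2n-1,q)$, $Q(2n,q)$, $Q^-(2n+1,q)$. For the symplectic and Hermitian spaces $W(2n-1,q)$, $H(2n-1,q)$, $H(2n,q)$, we have $e=1,\frac12,\frac32$.

For $d=n-1$, the diameter problem is the Erdős–Ko–Rado problem for generators. It was studied by Stanton [15] and solved by Pepe, Storme and Vanhove [14] for all types except $H(2n-1,q)$ with $n\ge5$ odd. Brouwer and Hemmeter [3] treated $d=2$ in the non-Hermitian types. Ihringer and Metsch [10] took up the general problem. They proved that balls and double balls are optimal if $d\le\sqrt{8n/5}-2$ and $q\ge3$, or if $d\le\sqrt{8n/9}-2$ and $q=2$.

Throughout, we write
$$t=\lfloor d/2\rfloor,\quad h=\lceil d/2\rceil,\quad c=n-d,\quad x_i=q^{i-1+e},\quad \theta_k=x_1\cdots x_k,\quad [m]=\tbinom m1_q .$$
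For $0\le\rho\le t$ and a singular space $W$ of dimension $c+2\rho$, the family of generators
$$\mathcal N(W,\rho)=\{X:\dim(X\cap W)\ge c+\rho\}$$
has diameter at most $d$. For $\rho=t$ it is a *ball* ($d$ even) or a *double ball* ($d$ odd), of size
$$B_e(n,d)=\begin{cases}\sum_{k\le t}\theta_k\binom nk_q,&d=2t,\\[1mm] \sum_{k\le t}\theta_k\binom nk_q+\theta_{t+1}\binom{n-1}t_q,&d=2t+1.\end{cases}$$
Setting $q=1$ gives Kleitman's bound. For $\rho=0$ the family is a *pencil*, of size
$$C_e(d)=\prod_{i=1}^d(1+x_i).$$

The generators of a hyperbolic quadric form two classes, and two generators are in the same class exactly when their distance is even. The *half-pencil* on $W$ consists of the generators of one class containing $W$. The *residue* of a singular space $W$ is the polar space $W^\perp/W$.

**Theorem 1.2.** *Let $q$ be any prime power and let $\mathcal P$ be a quadric of rank $n>d\ge1$. The maximum size of a family of generators of diameter at most $d$ is*
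$$\begin{cases}\max\{B_0(n,d),\,C_1(d)\},&\text{if $e=0$ and $d$ is even},\\ \max\{B_e(n,d),\,C_e(d)\},&\text{otherwise}.\end{cases}$$
*If $2\le d\le n-2$, the extremal families are exactly the largest among the following.*

1. *A ball or double ball $\mathcal N(W,t)$.*
2. *For $e\ge1$: a pencil $\mathcal N(W,0)$.*
3. *For $e=1$ and $d$ even: a* hyperbolic family, *that is, one class of generators of a hyperbolic hyperplane section of the residue of a singular $(c-1)$-space.*
4. *For $e=0$ and $d$ even: a half-pencil on a $(c-1)$-space.*
5. *For $e=0$ and $d$ odd: the union of two half-pencils of different classes, on $c$-spaces $W_1,W_2$ with $\dim(W_1\cap W_2)\ge c-1$.*

The extremal families for $d=1$ are the pencils, and those for $d=n-1$ are given in [14]. The theorem also covers $W(2n-1,q)$ for even $q$, since this space is isomorphic to $Q(2n,q)$.

Both $B_e$ and $C_e$ lie within an absolute constant factor of their leading powers of $q$. Comparing exponents shows that the ball takes over at $n=5d/4+O(1)$. In particular, the direct analogue of Theorem 1.1 is false for large diameters. A similar competition between two constructions is known for linear spaces of symmetric or alternating matrices of bounded rank [5, 12].

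Our second result extends the theorem of Ihringer and Metsch to a linear range in every type.

**Theorem 1.3.** *Let $\mathcal P$ be any finite classical polar space of rank $n\ge2d+9$, and let $\mathcal F$ be a family of generators of diameter at most $d$. Then $|\mathcal F|\le B_e(n,d)$, with equality only for $\mathcal F=\mathcal N(W,t)$. If $\mathcal F$ lies in no ball of radius $h$, then*
$$|\mathcal F|\le q^{2d+8-n}B_e(n,d).$$

We do not settle the range $n<2d+9$ for Hermitian spaces or for symplectic spaces of odd order.

The main tool for Theorem 1.2 is a compression that moves a family independently in each orbit of a group of Eichler transformations. It plays the role of Kleitman's down-shifting. The description of shifting through algebraic groups has a precedent in work of Woodroofe [17]. Compression reduces the problem to a weighted problem in the subspace lattice, part of which we treat layer by layer, as in [13].

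Section 2 collects the tools. Section 3 develops the compression, and Section 4 solves the weighted problem. Sections 5 and 6 prove Theorems 1.2 and 1.3.

## 2. Useful tools

### 2.1 Traces on a generator

We use Witt's extension theorem and the following standard facts; see [2, §9.4].

- **(P1)** Let $A$ be a singular $(n-1)$-space and $Y$ a generator. Exactly one generator $X\ge A$ has $X\cap Y\ne A\cap Y$, and it satisfies $\dim(X\cap Y)=\dim(A\cap Y)+1$. We call it the generator on $A$ *nearest* to $Y$.
- **(P2)** A singular vector orthogonal to a generator lies in that generator. For a singular space $W$ and a generator $X$, the space $X^W=W+(X\cap W^\perp)$ is a generator. For a singular vector $z\notin X$, the generator $X^z=X^{\langle z\rangle}$ is the unique neighbor of $X$ containing $z$.
- **(P3)** If $K$ has codimension $k$ in a generator $Z$, then exactly $\theta_k$ generators $X$ satisfy $X\cap Z=K$.
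- **(P4)** Any two singular subspaces are spanned by vectors from a common system of $n$ mutually orthogonal hyperbolic pairs. The generators spanned by vectors of that system form an isometric $n$-cube.

Fix a generator $Z$. The *trace* $\tau(X)\le Z^*$ is the annihilator of $X\cap Z$, so $\dim\tau(X)=\partial(X,Z)$. We have
$$\Delta(\tau(X),\tau(Y))\le\partial(X,Y)\le\dim(\tau(X)+\tau(Y)).\tag{1}$$
The first inequality follows by applying (P1) along a shortest path. The second follows from $X\cap Y\ge X\cap Y\cap Z$.

For a family $\mathcal S$ of subspaces, let $\mathcal S(k)$ be its $k$-dimensional layer, and define its *weight* by
$$w(\mathcal S)=\sum_k\theta_k|\mathcal S(k)|.$$
By (P3), the *lift* $\tau^{-1}(\mathcal S)$ has size $w(\mathcal S)$.

If $W\le Z$ has annihilator $R$, then $\mathcal N(W,\rho)$ is the lift of $\{S:\dim(S+R)\le\dim R+\rho\}$. The subspaces whose echelon form has pivot set $I$ have total weight $\prod_{i\in I}x_i$. Hence
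$$K_\rho:=|\mathcal N(W,\rho)|=C_e(d-2\rho)\sum_{j\le\rho}\sigma_j(x_{d-2\rho+1},\dots,x_n),\tag{2}$$
where $\sigma_j$ is the elementary symmetric polynomial. In particular, $K_0=C_e(d)$ and $K_t=B_e(n,d)$.

The sphere sizes $b_k=\theta_k\binom nk_q$ satisfy
$$b_k/b_{k-1}=x_k[n-k+1]/[k]\ge q^{n-k+e}\qquad(1\le k\le n/2).\tag{3}$$

### 2.2 Intersection theorems

**Theorem 2.1.** *Let $\mathcal A$ be a family of $k$-subspaces of $\mathbb F_q^n$, any two of which meet in dimension at least $s\ge1$.*

1. *(Frankl–Wilson [4]) If $n\ge2k-s$, then $|\mathcal A|\le\max\{\binom{n-s}{k-s}_q,\binom{2k-s}{k}_q\}$.*
2. *(Hsieh [8]) If $s=1$, $n\ge2k+1$ and $|\mathcal A|=\binom{n-1}{k-1}_q$, then all members contain a common $1$-space.*
3. *(Blokhuis et al. [1]; Wang–Xu–Zhang [16]) If $s=1$, $k\ge3$, $n\ge2k+1$ and the members contain no common $1$-space, then*
$$|\mathcal A|\le\tbinom{n-1}{k-1}_q-q^{k(k-1)}\tbinom{n-k-1}{k-1}_q+q^k\le[k]\tbinom{n-2}{k-2}_q.$$

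**Theorem 2.2 (Pepe–Storme–Vanhove [14]).** *In a parabolic or elliptic quadric of rank at least four, a largest family of pairwise intersecting generators consists either of all generators through a point or, for a parabolic quadric of odd rank, of one class of generators of a hyperbolic hyperplane section.*

Two subspaces of equal dimension have a common complement. Hence in the *$q$-Kneser graph*, which joins trivially intersecting $t$-subspaces of a space of dimension at least $2t\ge2$, any two vertices have a common neighbor. Thus this graph is connected and every edge lies in a triangle.

The *opposition graph* of a polar space of rank $m\ge1$ joins generators that meet trivially. Its eigenvalues, divided by its degree, are $(-1)^jq^{-j(m-j+e)}$ for $0\le j\le m$, where $j=0$ corresponds to the constant functions [14, 15]. For $e\ge1$, those with $j\ge1$ have absolute value at most $1/x_m$, so the graph is connected. We need a form of the cross-intersection bound used in [9].

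**Lemma 2.3.** *Let $e\in\{1,2\}$. Let $\mathcal A,\mathcal A'$ be families of subspaces of $\mathbb F_q^m$ such that $A+A'\ne\mathbb F_q^m$ for all $A\in\mathcal A$ and $A'\in\mathcal A'$. If $w(\mathcal A)\ge w(\mathcal A')$, then*
$$w(\mathcal A)+x_mw(\mathcal A')\le C_e(m).$$

*Proof.* Let $\alpha\ge\alpha'$ be the densities of the two lifts in a quadric of rank $m$. By (1), no edge of the opposition graph joins the lifts. The expander mixing lemma gives $x_m^2\alpha\alpha'\le(1-\alpha)(1-\alpha')$. If $x_m\alpha'>1-\alpha$, then also $x_m\alpha>1-\alpha'$, and multiplying gives a contradiction. ∎

### 2.3 Hyperbolic and parabolic quadrics

Let $V^+$ be a hyperbolic quadratic space and $v$ a nonsingular vector. Then $V=v^\perp$ is parabolic, of rank one less. The map $X\mapsto X\cap V$ is a bijection from either class of generators of $V^+$ onto the generators of $V$, and
$$\partial(X,Y)-\partial(X\cap V,Y\cap V)\in\{0,1\}.\tag{4}$$
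For even $d$, this bijection and its inverse therefore preserve the property of having diameter at most $d$. The reflection in $v$ fixes $V$ pointwise and exchanges the two classes.

A half-pencil on $W\le V$ corresponds to a pencil of $V$. If $W\not\le V$, then $W^\perp\cap V$ gives a hyperbolic hyperplane in the residue of $W\cap V$, and the half-pencil corresponds to one of its classes. Every class of every such hyperplane arises in this way, from one of the two singular points in its orthogonal complement. Thus half-pencils of $V^+$ correspond exactly to pencils and hyperbolic families of $V$.

## 3. Compression of generators

In this section $\mathcal P$ is a quadric with $e\in\{1,2\}$, defined by a quadratic form $Q$ on $V$ with polar form $\beta$.

### 3.1 The operation

Fix a nonzero singular vector $p$. For $y\in p^\perp$, the Eichler transformation
$$E_y(x)=x+\beta(x,p)y-\beta(x,y)p-Q(y)\beta(x,p)p$$
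is an isometry. These maps form an abelian group $\mathcal E_p\cong p^\perp/\langle p\rangle$, which fixes each singular subspace containing $p$.

Choose a singular vector $p'$ with $\beta(p,p')=1$, and put $V'=\langle p,p'\rangle^\perp$. For a singular space $U\le V'$ and $y\in V'$, define
$$X(U,y)=E_y(U+\langle p'\rangle).$$

**Lemma 3.1.** *For singular spaces $U,U'\le V'$ and vectors $y,y'\in V'$,*
$$\dim\bigl(X(U,y)\cap X(U',y')\bigr)=\dim(U\cap U')-1+\mathbf 1_{y-y'\in(U\cap U')^\perp}+\mathbf 1_{y-y'\in U+U'}.\tag{5}$$

*Proof.* Applying $E_{-y'}$, we may assume that $y'=0$. The vectors of $X(U,y)$ are
$$u+\lambda(p'+y)-\bigl(\beta(u,y)+\lambda Q(y)\bigr)p\qquad(u\in U,\ \lambda\in\mathbb F_q).$$
Such a vector lies in $U'+\langle p'\rangle$ exactly when $u+\lambda y\in U'$ and $\beta(u,y)+\lambda Q(y)=0$. For $\lambda=0$, the solutions form $U\cap U'\cap y^\perp$. For $\lambda=1$, the second condition says $Q(u+y)=0$ and follows from the first. So a solution with $\lambda=1$ exists exactly when $y\in U+U'$. ∎

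A generator not containing $p$ contains $E_y(p')$ for some $y\in V'$. It therefore equals $X(U,y)$ for a generator $U$ of $V'$. By (5), it determines both $U$ and the coset $y+U$.

For a family $\mathcal F$ of generators, call $F_U=\{y:X(U,y)\in\mathcal F\}$ its *fiber* over $U$. The *$(p,p')$-compression* of $\mathcal F$ keeps the members containing $p$ and replaces each nonempty fiber $F_U$ by the subspace
$$D_U=\operatorname{span}(F_U-F_U).$$

We call $\mathcal F$ a *$p$-translate* of $\mathcal G$ if, for every $\mathcal E_p$-orbit $O$ of generators, there is $E\in\mathcal E_p$ with $\mathcal F\cap O=E(\mathcal G\cap O)$. This notion does not depend on $p'$.

**Lemma 3.2.** *Compression does not decrease the size of a family. If the size is unchanged, then the family is a $p$-translate of its compression. If all distances between $\mathcal F$ and $\mathcal F'$ are at most $r$, then the same holds for their compressions.*

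*Proof.* Each nonempty $F_U$ lies in a coset of $D_U$, which gives the first two assertions.

Distances to a generator containing $p$ are constant on each orbit. For nonempty fibers $F_U$ and $F'_{U'}$, formula (5) turns the distance condition into $F_U-F'_{U'}\subseteq R$, where $R$ is one of the nested subspaces
$$U+U'\ \le\ V'\cap(U\cap U')^\perp\ \le\ V'.$$
Hence $D_U,D'_{U'}\le R$, and the condition is preserved. ∎

### 3.2 Reduction to the subspace lattice

Fix a symmetric matrix $(d_{ij})$ of nonnegative integers. A system $(\mathcal F_i)$ of families of generators is *feasible* if $\partial(X,Y)\le d_{ij}$ for all $X\in\mathcal F_i$ and $Y\in\mathcal F_j$. It is *optimal* if it maximizes $\sum_i|\mathcal F_i|$ among feasible systems.

**Proposition 3.3.** *Fix a generator $Z$. Every optimal system can be transformed, by finitely many simultaneous size-preserving compressions, into the lifts of families $\mathcal S_i$ of subspaces of $Z^*$ that satisfy*
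$$\dim(S+T)\le d_{ij}\qquad(S\in\mathcal S_i,\ T\in\mathcal S_j).$$

*Proof.* By Lemma 3.2, compressing an optimal system gives an optimal system, and each nonempty fiber $F_U$ is a coset of $D_U$. Put
$$\Phi=\sum_i\sum_{X\in\mathcal F_i}\dim(X\cap Z).$$
Apply compressions with $p'\in Z$ that increase $\Phi$ until no such compression remains. We keep the name $(\mathcal F_i)$ for the resulting system.

If $p'\in Z$, then $Z=X(Z',0)$ with $Z'=Z\cap V'$. For every subspace $R$ we have $|F_U\cap R|\le|D_U\cap R|$, strictly if $F_U\cap R=\varnothing$. By (5) and the stopping rule, every nonempty fiber $F_U$ meets $U+Z'$, and so contains some $y\in Z'$. The generator $X(U,y)$ contains $p'+y$. We have shown:

$(*)$ If $p'\in Z$, every nonempty fiber of $\mathcal F_i$ yields a member containing a vector of $Z\setminus p^\perp$.

**Claim.** *If $X\in\mathcal F_i$ and $z\in Z\setminus X$, then $X^z\in\mathcal F_i$.*

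*Proof of the claim.* We first show that, for generators $L,Y$ and a singular vector $u\notin L$,
$$\partial(L^u,Y)<\partial(L,Y)\iff u\in L+Y.\tag{6}$$
If the left side holds, then $L^u\cap Y\not\le L$, which gives the right side. Conversely, suppose $u+x\in Y$ with $x\in L$. Then $\beta(u,x)=Q(u+x)=0$, so $u+x\in L^u\setminus L$, and (P1) gives the left side.

By optimality, it suffices to show that $X^z$ can be added to $\mathcal F_i$. Suppose instead that $\partial(X^z,Y)>d_{ij}$ for some $Y\in\mathcal F_j$. Then $X$ is the generator on $A=X\cap z^\perp$ nearest to $Y$. Since $e\ge1$, there is a generator $L\ne X,X^z$ on $A$. It satisfies
$$\partial(L,Y)=\partial(X^z,Y)>d_{ij}.$$
Since $L^z=X^z$, (6) shows that $z$ lies outside $R:=Z\cap(L+Y)$.

The space $R$ contains $L\cap Z$, and by (P2) the form $\beta$ pairs $L/(L\cap Z)$ and $Z/(L\cap Z)$ perfectly. So there is $p\in L$ with $p\perp R$ and $\beta(p,z)=1$. Then $p\notin A$, hence $p\notin X$ and $L=X^p$.

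Apply $(*)$ with $p'=z$ to the fiber of $X$. We obtain $X'\in\mathcal F_i$ in the $\mathcal E_p$-orbit of $X$, containing some $u\in Z\setminus p^\perp$. Since $\mathcal E_p$ fixes $L$, the generator $X'$ is adjacent to $L$, so $X'=L^u$. But $u\notin R$, so (6) gives $\partial(X',Y)\ge\partial(L,Y)>d_{ij}$. This contradicts feasibility. ∎

Now take $X\in\mathcal F_i$ and $Y\in\mathcal F_j$, and put $K=X\cap Z$ and $K'=Y\cap Z$. Choose $K\le K''\le Z$ with $K''+K'=Z$ and $K''\cap K'=K\cap K'$. Repeated use of the claim gives $X''\in\mathcal F_i$ with $X''\cap Z=K''$.

The space $X''\cap Y$ is orthogonal to $K''+K'=Z$, so it lies in $Z$ and equals $K\cap K'$. Therefore
$$\dim(\tau(X)+\tau(Y))=\partial(X'',Y)\le d_{ij}.$$
Put $\mathcal S_i=\tau(\mathcal F_i)$. Their lifts form a feasible system by (1) and contain the $\mathcal F_i$. By optimality they equal the $\mathcal F_i$. ∎

### 3.3 Undoing a compression

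The next lemma is needed only for the equality cases.

**Lemma 3.4.** *Let $2\le d<n$, and let $\mathcal F$ be a $p$-translate of $\mathcal G$ with diameter at most $d$.*

1. *If $\mathcal G=\mathcal N(W,t)$, then $\mathcal F=\mathcal N(W',t)$ for some $W'$.*
2. *If $d\ge3$ and $\mathcal G$ is a pencil or a hyperbolic family, as in Theorem 1.2, then $\mathcal F$ is of one of these two kinds.*

*Proof.* First let $\mathcal G=\mathcal N(W,\rho)$ with $\rho\in\{0,t\}$, and put $\ell=c+\rho$. If $p\in W$, then $\mathcal G$ is $\mathcal E_p$-invariant and $\mathcal F=\mathcal G$.

Otherwise put $H=W\cap p^\perp$. We may choose $p'$ so that $H\le V'$ and either $W=H$ or $W=H+\langle p'\rangle$. Put $a=\ell$ in the first case and $a=\ell-1$ in the second. Then $\dim H=\ell+a-c$.

For a generator $U$ of $V'$, write $H_U=U\cap H$. We have $X(U,y)\cap H=H_U\cap y^\perp$. Together with (5), this shows that the fiber of $\mathcal G$ over $U$ is

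- all of $V'$, if $\dim H_U>\ell$;
- $V'\cap H_U^\perp$, if $\dim H_U=\ell$;
- $U+H\le H_U^\perp$, if $\dim H_U=a<\ell$;
- empty, if $\dim H_U<a$.

Call $U$ *critical* if $\dim H_U\in\{a,\ell\}$. For critical $U$, all $y\in F_U$ define the same linear functional $g_U=\beta(\cdot,y)$ on $H_U$. If $U,U'$ are critical and $\dim(U\cap U')\le c$, then (5) and the diameter condition show that $g_U$ and $g_{U'}$ agree on $H_U\cap H_{U'}$.

**Step 1: the $g_U$ are restrictions of one functional on $H$.** If $\rho=0$, then $H_U=H$ for all critical $U$. The assertion follows because the opposition graph of the residue of $H$ in $V'$ is connected.

Let $\rho=t$. Then $H$ is a generator of $V'$ or a hyperplane of one. Take critical $U_1,U_2$ such that $H_{U_1},H_{U_2}$ have dimension $\ell$ and contain a vector $u\ne0$. Using a common complement modulo $u$, choose an $a$-space $K$ with $u\in K\le H$ and $K+H_{U_i}=H$ for $i=1,2$.

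Choose $U$ with $H_U=K$. If $H$ is not a generator of $V'$, also require $U^H\ne U_1^H,U_2^H$. This is possible by Witt's theorem, since $H$ lies in at least three generators. Now $U\cap U_i$ is orthogonal to $H$, so it lies in $U^H\cap U_i^H=H$ and has dimension $c$. Therefore
$$g_{U_1}(u)=g_U(u)=g_{U_2}(u).$$
The same argument applies with $a$ and $\ell$ exchanged. Thus all the $g_U$ are restrictions of one function on $H$. This function is linear on every $\ell$-space, and $\ell\ge2$, so it is linear.

After applying one element of $\mathcal E_p$ to $\mathcal F$, we may assume that every $g_U$ vanishes. If $W=H$, then $\mathcal F=\mathcal G$ and we are done. Assume from now on that $W\ne H$.

**Step 2: the case $\rho=0$.** Every member of $\mathcal F$ contains the $(c-1)$-space $H$. In the residue of $H$, which has rank $d+1\ge4$, the family is intersecting and has the size of a point-pencil. Theorem 2.2 applies.

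**Step 3: the case $\rho=t$.** Every $X\in\mathcal F$ has $\dim(X\cap H)\ge\ell-1$. For each $(\ell-1)$-space $K\le H$, the families $\mathcal F$ and $\mathcal G$ have equally many members with $X\cap H=K$. Put
$$\Gamma_K=\{X^H/H:X\in\mathcal F,\ X\cap H=K\}.$$
This is a set of generators of the residue of $H$, whose rank is $1$ for even $d$ and $2$ for odd $d$.

By Witt's theorem, the number of generators with prescribed $X\cap H=K$ and prescribed $X^H$ does not depend on $X^H$. Such a generator belongs to $\mathcal G$ exactly when $W\le X^H$. Hence $\Gamma_K$ is at least as large as a point-pencil of the residue.

Call $K,K'$ adjacent if $K+K'=H$. Dually, this is the $q$-Kneser graph on $t$-spaces in dimension $c+2t-1\ge2t$. Suppose $X,Y\in\mathcal F$ meet $H$ in adjacent spaces $K,K'$. Then $X\cap Y\le H^\perp$ and $\dim(X\cap Y\cap H)=c-1$. So every member of $\Gamma_K$ meets every member of $\Gamma_{K'}$.

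In rank $1$, this makes $\Gamma_K$ and $\Gamma_{K'}$ the same singleton. In rank $2$, the residue is a generalized quadrangle. Take a triangle $K,K',K''$. If $\Gamma_K$ contained two disjoint lines, then $\Gamma_{K'}$ and $\Gamma_{K''}$ would each consist of at least two of their transversals. This is impossible, because distinct transversals are disjoint. So each $\Gamma_K$ is a full point-pencil, and adjacent spaces give the same pencil.

By connectivity, all $\Gamma_K$ pass through one point $W'/H$. Thus $\mathcal F\subseteq\mathcal N(W',t)$, and the two families have equal size.

**Step 4: hyperbolic families.** Pass to $V^+$ as in Section 2.3. Then $\mathcal G$ becomes a half-pencil on a $c$-space $W$. The group $\mathcal E_p$ of $V$ is a subgroup of the corresponding group of $V^+$. Both are abelian, and their orbits on generators not containing $p$ have size $q^n$. They therefore induce the same permutations on each orbit, so being a $p$-translate means the same in $V$ and in $V^+$.

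By Witt's theorem, an isometry of $V^+$ fixing $p$ moves $W$ into $V$. Composing with the reflection in $v$ if necessary, we may assume that it preserves the classes. This reduces the assertion to the case of a pencil. ∎

## 4. A weighted union theorem for subspaces

In this section $e\in\{1,2\}$, and we omit the subscript $e$. A family $\mathcal S$ of subspaces of $\mathbb F_q^n$ is *$d$-union* if $\dim(S+S')\le d$ for all $S,S'\in\mathcal S$.

**Proposition 4.1.** *Let $1\le d<n$.*

(a) *A $d$-union family satisfies $w(\mathcal S)\le\max\{B(n,d),C(d)\}$. If $n\ge d+2$ and equality holds, its lift is $\mathcal N(W,0)$ or $\mathcal N(W,t)$.*

(b) *Let $d$ be even, and let $\mathcal S,\mathcal T$ be $d$-union families with $\dim(S+T)\le d-1$ for all $S\in\mathcal S$ and $T\in\mathcal T$. Then*
$$w(\mathcal S)+w(\mathcal T)\le\max\{B(n,d)+B(n,d-2),\,C(d)\}.$$
*If equality holds, the lifts are either a pencil and the empty family, or concentric balls of radii $t$ and $t-1$.*

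*Proof.* We give one argument for both parts. It is applied first to (a), with $\mathcal T=\varnothing$, so that (a) is available for (b).

Take families maximizing $\Sigma=w(\mathcal S)+w(\mathcal T)$. They are closed under taking subspaces, and (2) gives
$$\Sigma\ge K_\rho\qquad(0\le\rho\le t).\tag{7}$$
Let $\omega$ be the largest dimension of a member. We may assume that it is attained by $R\in\mathcal S$.

**Case 1: $\omega=d$.** Every member of $\mathcal S$ lies in $R$, and $\mathcal T=\varnothing$. This gives the pencil.

**Case 2: $\omega\le h$.** For even $d$, part (a) is immediate. For odd $d$, the layer $\mathcal S(t+1)$ is intersecting, and Theorem 2.1(1) and (2) apply.

In (b), the layers $\mathcal S(t)$ and $\mathcal T(t)$ form an independent set in the bipartite double of the $q$-Kneser graph. That graph is regular and connected. Hence $|\mathcal S(t)|+|\mathcal T(t)|\le\binom nt_q$, with equality only if one of the two layers is empty.

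It remains to exclude $h<\omega<d$. Replacing the pair by $(\mathcal S\cup\mathcal T,\mathcal S\cap\mathcal T)$ preserves $\Sigma$, $\omega$ and the hypotheses. So assume $\mathcal T\subseteq\mathcal S$. Then $\mathcal T$ is $(d-1)$-union.

**Case 3: $h<\omega=d-1$.** Here $d\ge4$. Let $R_0,\dots,R_N$ be the $d$-spaces containing $R$, so that $N=q[c]$. Put
$$\mathcal A_j=\{S\cap R:S\in\mathcal S,\ S+R=R_j\}.$$
For a given $k$-space $A\le R$, there are $q^{d-1-k}$ spaces $S$ with $S\cap R=A$ and $S+R=R_j$. Their total weight is $x_d\theta_k$. Hence
$$\Sigma\le C(d-1)+x_d\sum_jw(\mathcal A_j)+w(\mathcal T).$$

All members of $\mathcal T$ lie in $R$. By the hypotheses, two spaces taken from different families in the list $\mathcal T,\mathcal A_0,\dots,\mathcal A_N$ cannot span $R$. Let $a\ge b$ be the two largest weights in this list. Lemma 2.3 gives $a+x_{d-1}b\le C(d-1)$, and therefore $b\le C(d-2)$. It follows that
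$$\Sigma\le C(d-1)+x_da+(1+x_dN)b\le C(d)+\gamma b,$$
where
$$\gamma=1+x_{d+1}\bigl([c]-q^{d-3+e}\bigr).$$

Suppose $c\le d-3+e$. Then $\gamma<0$, so (7) forces $b=0$. Now either both $\mathcal S$ and $\mathcal T$ consist of subspaces of $R$, or $\mathcal T=\varnothing$ and $\mathcal S$ consists of proper subspaces of one $d$-space. In both cases $\Sigma<C(d)$, contradicting (7).

Suppose $c\ge d-2+e$. Then $\gamma>0$, and substituting $b=C(d-2)$ gives $\Sigma\le K_1+C(d-2)$. Write $\sigma_j=\sigma_j(x_{d-1},\dots,x_n)$. Then
$$\frac{\sigma_2}{\sigma_1}=x_d\,\frac{q^{c+1}-1}{q^2-1}\ge x_{n-1}\ge8x_{d-3}x_{d-2}.$$
By (2),
$$K_2-K_1=C(d-4)(\sigma_2-x_{d-3}x_{d-2}\sigma_1)\ge7C(d-4)x_{d-3}x_{d-2}>C(d-2).$$
Thus $\Sigma<K_2$, again contradicting (7).

**Case 4: $h<\omega\le d-2$.** Here $t\ge3$. Write $B=B(n,d)$ and $C=C(d)$. For $k>d/2$, any two members of $\mathcal S(k)$ meet in dimension at least $2k-d$. Theorem 2.1(1) gives
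$$|\mathcal S(k)|\le\begin{cases}\binom dk_q,&k\ge n/2,\\[1mm] \binom{n+d-2k}{d-k}_q,&d/2<k<n/2.\end{cases}\tag{8}$$

*The layers with $k\ge n/2$.* Their weight is at most $\sum_{k\le d-2}\theta_k\binom dk_q$. After division by $C$, this sum is the probability that at least two of $d$ independent events occur, where the $i$-th has probability $1/(1+x_i)\le1/(1+2^i)$. Since $\prod_{i\ge1}(1+2^{-i})<2.4$, this probability is less than $1-2/2.4=1/6$.

*The layers with $k<n/2$.* We show that their weight is less than $0.73B$. By (3),
$$\sum_{k<t}b_k\le\frac1{32}\sum_{k\le t}b_k\le\frac B{32}.\tag{9}$$
Fix an $(h+1)$-space $R'\le R$. Since $t+h+1>d$, every member of $\mathcal S(t)$ meets $R'$ nontrivially.

If $c=1$, only the layers $k\le t$ are involved. The proportion of $t$-spaces complementary to $R'$ exceeds $\prod_{i\ge1}(1-2^{-i})>0.288$. By (9), the weight is at most $(1-0.288\cdot\frac{31}{32})B<0.73B$.

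If $c\ge2$, a union bound gives
$$|\mathcal S(t)|\Big/\tbinom nt_q\le\frac{[t][h+1]}{[n]}\le q^{1-c}\le\frac12.$$
For odd $d$, the intersecting layer $\mathcal S(t+1)$ contains every hyperplane of $R'$, so its members have no common $1$-space. Theorem 2.1(3) gives
$$|\mathcal S(t+1)|\Big/\tbinom{n-1}t_q\le\frac{[t+1][t]}{[n-1]}\le q^{1-c}\le\frac12.$$
So for either parity, the layers $t\le k\le h$ have weight at most $B/2$.

For the remaining layers, put $u_k=\theta_k\binom{n+d-2k}{d-k}_q$, and note that $u_h\le B$. Since $\binom{m+2}{j+1}_q\ge q^{m+1}\binom mj_q$, we have
$$u_k/u_{k-1}\le q^{3k+e-2-n-d}\le q^{e-5}\le\tfrac18\qquad(h<k<n/2,\ k\le d-2).$$
By (8), these layers have weight at most $B/7$. The total is at most $(\frac1{32}+\frac12+\frac17)B<0.73B$.

Combining the two ranges gives
$$w(\mathcal S)<0.73B+C/6<0.9\max\{B,C\}.$$
This contradicts (7) in part (a). In part (b), we have $C(d-1)\le C/65$ and
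$$B(n,d-1)\le\sum_{k<t}b_k+q^{t-n}b_t\le\left(\tfrac1{32}+\tfrac1{16}\right)B.$$
Part (a) therefore gives $w(\mathcal T)<0.1\max\{B,C\}$, and (7) is contradicted again. ∎

## 5. Kleitman's theorem on quadrics: Proof of Theorem 1.2

The listed families have diameter at most $d$; for types 3–5 this uses the parity of distances. Type 1 has size $B_e(n,d)$, and the other types have the size of the second term in the maximum. It remains to prove the upper bound and the necessity of the list.

For $d=2$ and $n\ge4$, direct comparison shows that the ball is strictly larger than the other types. So whenever a pencil occurs in the equality analysis below, its diameter is at least three, as Lemma 3.4(2) requires.

**Case 1: $e\ge1$.** Apply Proposition 3.3 to a single largest family. Proposition 4.1(a) gives the bound. If $2\le d\le n-2$, the compressed family is a pencil, a ball or a double ball. Undoing the compressions one at a time with Lemmas 3.2 and 3.4 shows that the original family has type 1, 2 or 3.

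For $e=0$, split $\mathcal F$ into its two classes $\mathcal F_1,\mathcal F_2$. Let $\mathcal G_1,\mathcal G_2$ be their images in a parabolic hyperplane of rank $n-1$, as in Section 2.3.

**Case 2: $e=0$ and $d=2t$.** If $n=d+1$, then $\mathcal F$ is independent in the regular opposition graph. So it contains at most half of the generators, and this number is $C_1(d)$.

Let $n\ge d+2$. By (4), each $\mathcal G_i$ has diameter at most $d$, and all distances between $\mathcal G_1$ and $\mathcal G_2$ are at most $d-1$. By (2),
$$B_0(n,d)=B_1(n-1,d)+B_1(n-1,d-2).$$
Propositions 3.3 and 4.1(b) now give the bound.

If equality holds, then $(\mathcal G_1,\mathcal G_2)$ is an optimal system. After relabeling, Lemma 3.4 leaves two possibilities. In the first, $\mathcal G_1$ is a pencil or a hyperbolic family and $\mathcal G_2$ is empty. By Section 2.3, this gives type 4.

In the second, $\mathcal G_1$ is a ball of radius $t$ about some $Z_0$. By (P4), a generator at distance at least $t$ from $Z_0$ has distance at least $2t$ from some member of $\mathcal G_1$. Hence $\mathcal G_2$ lies within distance $t-1$ of $Z_0$. Let $Z\ge Z_0$ be the generator whose distances to $\mathcal F_1$ have the parity of $t$. By (4), $\mathcal F$ lies in the ball of radius $t$ about $Z$, and so has type 1.

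**Case 3: $e=0$ and $d=2t+1$.** Distances within a class are even, so each $\mathcal G_i$ has diameter at most $2t$. Case 1 (or a trivial bound if $t=0$) and (2) give
$$|\mathcal F|\le2\max\{B_1(n-1,2t),C_1(2t)\}=\max\{B_0(n,d),C_0(d)\}.$$

Suppose that equality holds and $3\le d\le n-2$. Then both $\mathcal G_i$ are extremal. We claim that $B_1(n-1,2t)\ne C_1(2t)$. For $t=1$ this was noted above. For $t\ge2$, expand both numbers by (2) and cancel common monomials. The unique remaining term of lowest degree in $q$ is $q^{2t+1}$, so the difference is nonzero modulo $q^{2t+2}$. Consequently either both $\mathcal G_i$ are balls, or both $\mathcal F_i$ are half-pencils on $c$-spaces $W_i$.

In the first case, (4) shows that $\mathcal F_i$ consists of all generators at distances $t,t-2,\dots$ from a generator $Z_i$, and $\delta=\partial(Z_1,Z_2)$ is odd. Suppose $\delta\ge3$, and work in a cube containing both centers. Put $j=\max\{0,(d+2-\delta)/2\}\le t$. Among the coordinates where the centers agree, flip $j$ in $Z_1$ and another $j$ in $Z_2$. Then flip $t-j$ further coordinates in both. This gives members of $\mathcal F$ at distance at least $d+2$, a contradiction. So $\delta=1$ and $\mathcal F$ is a double ball.

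In the second case, use a cube adapted to $W_1,W_2$ as in (P4). Each $W_i$ fixes $c$ coordinates and leaves $d\ge3$ free. Choose vertices $X_i\ge W_i$ with $X_1\cap X_2=W_1\cap W_2$. Flipping at most one free coordinate in each puts $X_i$ into $\mathcal F_i$. Hence $\dim(W_1\cap W_2)\ge c-2$.

If this dimension were $c-2$, some coordinate would be free for both spaces. Using it for both flips would give members meeting in dimension at most $c-1$, which is impossible. Thus $\mathcal F$ has type 5. ∎

## 6. Proof of Theorem 1.3

Assume that $\mathcal F$ is nonempty. Let $r\le d$ be the least radius of a ball containing $\mathcal F$, and let $Z_0$ be the center of such a ball.

Suppose first that $r\le h$. For even $d$ there is nothing to prove. For odd $d$, (1) shows that the $(t+1)$-dimensional traces on $Z_0$ intersect pairwise. Theorem 2.1(1) and (2), together with (P3), give the bound and show that equality forces a double ball.

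Now let $r=h+i$ with $1\le i\le t$. Put $\varepsilon=d-2t$ and $J=2r-d=2i+\varepsilon$. We cover $\mathcal F$ by successively smaller balls, in the manner of the search tree for closest strings in [7]. We allow any ball in the cover to be discarded if it misses $\mathcal F$.

**Claim.** *Let $0\le j<J$ and $\partial(Z,Z_0)\le j$. The members of $\mathcal F$ within distance $k=r-j$ of $Z$ are covered by at most $q^{e+1+\min\{t+j,d\}}$ balls of radius $k-1$, each centered at $Z$ or at a neighbor of $Z$.*

*Proof of the claim.* We may assume that such members exist. Choose $Y\in\mathcal F$ farthest from $Z$, at distance $m$. By the minimality of $r$ and the triangle inequality,
$$r\le m\le\min\{r+j,\,d+k\}.$$
In particular $k+m>d$. The number $a=\lfloor(m+d-k)/2\rfloor$ therefore satisfies
$$0\le a<m,\qquad a\le\min\{t+j,d\}.$$

Take traces on $Z$, and fix an $(a+1)$-space $S\le\tau(Y)$. If $X\in\mathcal F$ has distance exactly $k$ from $Z$, then (1) gives $\dim(\tau(X)\cap\tau(Y))\ge m-a$. So $\tau(X)$ contains a $1$-subspace of $S$.

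This $1$-space is the annihilator of a hyperplane $A$ of $Z$ containing $X\cap Z$. By (P1), one of the $q^e$ other generators on $A$ has distance $k-1$ from $X$. Members closer to $Z$ are covered by the ball about $Z$ itself. Thus $1+q^e[a+1]\le q^{e+a+1}$ balls suffice. ∎

After $J$ rounds the radius is $r-J=t-i$. The exponents in the claim satisfy
$$\sum_{j<J}\min\{t+j,d\}\le\sum_{j<i}(t+j)+i(d+2\varepsilon).$$
For $\varepsilon=0$ this is immediate. For $\varepsilon=1$, the terms $j=i$ and $j=i+1$ sum to at most $d+2i$, and each of the last $i-1$ terms is at most $d$.

By (3), the ball sizes satisfy
$$B_e(n,2t)\ge B_e(n,2t-2i)\prod_{j<i}q^{n-t+j+e}.$$
Combining these estimates and using $e\le2$ and $n\ge2d+9$, we obtain
$$\log_q\frac{|\mathcal F|}{B_e(n,2t)}\le\varepsilon(e+1)+i(2d+e+2+\varepsilon-n)\le3+i(2d+5-n)\le2d+8-n.$$
Hence $|\mathcal F|\le q^{2d+8-n}B_e(n,d)<B_e(n,d)$. This completes the proof. ∎
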